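\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Transport exponents at the critical decay]{Exact Transport Exponents and Multifractality for the One-dimensional Anderson Model in a Critically Decaying Random Potential}
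\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key words and phrases.} Anderson model, decaying disorder, mobility edge, transport exponents, multifractality.}
\thanks{AMS 2020 {\it subject classifications}. 82B44, 47B80, 81Q10.}

\begin{document}

\begin{abstract}
We study the continuum Anderson model on the half-line with a random potential decaying like $x^{-1/2}$, the rate at which it has a mobility edge. We compute the transport exponents of all positive orders, both almost surely and in expectation, and the fractal dimensions of order $r>1$ of the spectral measure. The formulas are explicit and show a dynamical transition located exactly at the mobility edge.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A wave in a disordered medium may be trapped or may escape, depending on its energy and on the strength of the disorder \cite{An58}. The threshold between the two behaviours is called a mobility edge. Physicists associate it with power laws: anomalous spreading, multifractal measures, and exponents which differ between a typical sample and the average over samples \cite{EM}. There are very few random Schr\"odinger operators for which such exponents can be computed.

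One-dimensional operators with decaying randomness offer a test case. If i.i.d.\ couplings are damped by a factor $|x|^{-\alpha}$, the spectrum at positive energies is absolutely continuous for $\alpha>\frac12$ and pure point for $\alpha<\frac12$. For $\alpha=\frac12$, an explicit mobility edge separates pure point from singular continuous spectrum \cite{Si82,DSS,D,KU,KLS}. Local eigenvalue statistics and the shape of eigenvectors in critical models of this kind are described in \cite{KVV,KN,RV}.

The dynamics is known to be localized for $\alpha<\frac12$. This is due to Simon \cite{Si82} on the lattice and to Bourget, Moreno Flores and Taarabt \cite{BMT} in the continuum. Less is known for $\alpha=\frac12$. Kiselev and Last \cite{KL} proved, on the lattice, that the motion is almost ballistic in the singular continuous phase. Germinet, Kiselev and Tcheremchantsev \cite{GKT} showed that high moments of the position diverge at all energies, even in the pure point phase. On this basis, \cite{BMT} describes the critical model as having a spectral transition but no dynamical one. To our knowledge, the true rate of spreading in the pure point phase had not been identified, and no matching upper bound was available.

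In this paper, we determine the dynamical exponents of the critical model. They depend on a single explicit function $g$ of the energy, and the mobility edge is at $g=1$. Almost surely, the moment of order $p$ grows like
\[
T^{(p-\sigma)_++o(1)},\qquad \sigma=(\sqrt g-1)_+^2 ,
\]
and it is bounded in time if $p<\sigma$. The mean moment obeys the same law with $\sigma$ replaced by $(g-1)_+^2/4g$. Thus the low moments do undergo a transition, exactly at the mobility edge. On the other side of the edge, we show that the spectral measure is multifractal and we compute the decay exponent of the return probability. No regularity of the single-site distribution is needed. Other models with exactly known anomalous exponents include growing sparse potentials \cite{Tc} and random polymers \cite{JSS,JS}. In those, the transport comes from a sparse geometry or from a critical energy. Here it comes from large deviations at a sparse random set of energies.

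The upper bounds combine Carmona's formula for the spectral measure \cite{Ca} with an interpolation between fractional eigenfunction correlators, an idea from the fractional moment method \cite{AM,AENSS}. The expansion of the Pr\"ufer radius is the usual one \cite{PF,KLS}. The lower bounds use solutions at complex energies, as in \cite{DT,GKT}. The difference is that we use atypical energies, which we count by a truncated second moment argument of the type developed for logarithmically correlated fields \cite{Ki,ABB}. The resulting dimensions are those of Gaussian multiplicative chaos \cite{Ka}, including its freezing transition \cite{DS}. For the CMV matrices of the circular $\beta$-ensemble, the spectral measure is known to be exactly such a chaos \cite{CN}; see also \cite{AN}. We use no identity of this kind.

\subsection*{Structure of the article}

Section \ref{sec:model} defines the model and states the results. Section \ref{sec:transfer} collects moment estimates for the transfer matrices. In Section \ref{sec:FM}, we bound fractional moments of the wave packet, uniformly in time. Section \ref{sec:atypical} constructs the energies which carry the transport. The main theorems are proved in Section \ref{sec:proofs}. The appendices contain some deterministic estimates and the computation of the moments.

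%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and main results}\label{sec:model}

Let $(\omega_n)_{n\ge1}$ be bounded i.i.d.\ real random variables with $\esp[\omega_1]=0$ and $\esp[\omega_1^2]=1$. Bernoulli variables are allowed. Let $u$ be a bounded measurable real function supported in $[0,1]$, and let $\lambda\neq0$. We consider
\begin{equation}
H=-\Delta+V\quad\text{on } L^2(0,\infty),\qquad
V(x)=\lambda\sum_{n\ge1}\frac{\omega_n}{\sqrt n}\,u(x-n),
\end{equation}
with the Dirichlet condition at the origin. For $E>0$, we set
\begin{equation}\label{eq:g}
g(E)=\frac{\lambda^2}{4E}\left|\int_0^1u(y)\,\e^{2i\sqrt E\,y}\,dy\right|^2 .
\end{equation}
This function tends to $0$ as $E\to\infty$. It tends to $\infty$ as $E\to0$ if $\int u\ne0$. We work in the set of non-resonant energies
\[
\cO=\left\{k^2:\ k>0,\ k\notin\tfrac\pi2\Z\right\}.
\]
Throughout the paper, $f\in C_0^\infty(\cO)$ is a fixed function which is not identically zero, and
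\[
g_f=\min_{\supp f}g,\qquad g^f=\max_{\supp f}g .
\]
Let $\chi_x$ be the indicator function of $[x,x+1]$. We study the wave packet
\[
\psi_t=\e^{-itH}f(H)\chi_0
\]
through its escape probability and its time-averaged moments,
\[
\mathcal P_\omega(x)=\sup_{t\in\R}\norm{\one_{[x,\infty)}\psi_t}^2,\qquad
\mathbb M_\omega(p,f,T)=\frac2T\int_0^\infty\e^{-2t/T}\norm{|X|^{p/2}\psi_t}^2dt .
\]

We first recall the two closest results, in our normalization. They are proved under additional hypotheses on $u$ and on the law of $\omega_1$, and neither is used below.

\begin{theorem}[\cite{KLS}]
Almost surely, the spectrum of $H$ is pure point in $\{g>1\}$ and purely singular continuous in $\{0<g<1\}$.
\end{theorem}

\begin{theorem}[\cite{GKT}]\label{thm:GKT}
If $f\ge 0$ is equal to $1$ on a compact interval $J\subset\cO$, then almost surely
\[
\liminf_{T\to\infty}\frac{\log\mathbb M_\omega(p,f,T)}{\log T}\ge p-\min_Jg .
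\]
\end{theorem}

Our main theorem gives the exact exponent. It shows that the bound of Theorem \ref{thm:GKT} is not attained for any $g>0$ and $p\geq g$.

\begin{theorem}\label{thm:quenched}
Let $\sigma=(\sqrt{g_f}-1)_+^2$. The following holds almost surely.
\begin{enumerate}
\item $\displaystyle\lim_{x\to\infty}\frac{\log\mathcal P_\omega(x)}{\log x}=-\sigma$.
\item For every $p>0$, $\displaystyle\lim_{T\to\infty}\frac{\log\mathbb M_\omega(p,f,T)}{\log T}=(p-\sigma)_+$.
\item The upper bound requires no time average: for all $p,\nu>0$ there is $C_\omega<\infty$ such that
\[
\norm{|X|^{p/2}\psi_t}^2\le C_\omega(1+|t|)^{(p-\sigma)_++\nu}\quad\text{for all }t\in\R .
\]
If $p<\sigma$, then $\sup_t\norm{|X|^{p/2}\psi_t}<\infty$.
\end{enumerate}
\end{theorem}

Averaging over the disorder changes the exponent.

\begin{theorem}\label{thm:annealed}
Let $\bar\sigma=(g_f-1)^2/(4g_f)$ if $g_f>1$, and $\bar\sigma=0$ otherwise. Then, for every $p>0$,
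\[
\lim_{x\to\infty}\frac{\log\esp[\mathcal P_\omega(x)]}{\log x}=-\bar\sigma,\qquad
\lim_{T\to\infty}\frac{\log\esp[\mathbb M_\omega(p,f,T)]}{\log T}=(p-\bar\sigma)_+ .
\]
If $p<\bar\sigma$, then $\esp\big[\sup_t\norm{|X|^{p/2}\psi_t}^2\big]<\infty$.
\end{theorem}

We have $0<\bar\sigma<\sigma$ whenever $g_f>1$. For $\bar\sigma<p<\sigma$, the moment of order $p$ is therefore bounded in almost every sample, while its expectation grows like a power of $T$.

In the singular continuous phase, the non-trivial exponents describe the part of the wave which stays behind. Let $\mu_f$ be the spectral measure of $\psi_0=f(H)\chi_0$, and put
\[
\Delta_j=\Big[\frac jT,\frac{j+1}T\Big),\qquad
\mathcal Z(r,T)=\sum_{j\in\Z}\mu_f(\Delta_j)^r .
\]

\begin{theorem}\label{thm:multifractal}
Assume $g^f<1$. For each $r>1$, almost surely,
\[
\lim_{T\to\infty}\frac{-\log\mathcal Z(r,T)}{\log T}=
\begin{cases}
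(r-1)(1-rg^f)&\text{if } r^2g^f\le1,\\[2pt]
r\big(1-\sqrt{g^f}\big)^2&\text{if } r^2g^f\ge1 .
\end{cases}
\]
In particular, the return probability $\frac2T\int_0^\infty\e^{-2t/T}|\langle\psi_0,\psi_t\rangle|^2dt$ is almost surely $T^{-D_2+o(1)}$, where $D_2=1-2g^f$ for $g^f\le\frac14$ and $D_2=2(1-\sqrt{g^f})^2$ for $g^f\ge\frac14$.
\end{theorem}

The following heuristic explains why $(\sqrt g-1)^2$ appears on both sides of the mobility edge. The squared amplitude $R_x^2$ of a solution behaves like $\exp(g\log x+\sqrt{2g}\,B_{\log x})$, with $B$ a Brownian motion. Up to distance $N$, there are about $N$ distinguishable energies, arranged like the particles of a branching random walk. The smallest value of $R_N^2$ among them is about $N^{g-2\sqrt g}$. The corresponding state extends to distance $N$ and has spectral weight $1/(NR_N^2)=N^{-(\sqrt g-1)^2}$.

Our results concern exponents, and we do not determine logarithmic corrections. As in \cite{KLS,GKT}, the operator acts on the half-line. We do not treat the whole line or the discrete set of resonant energies.

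%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotics of transfer matrices and Pr\"ufer transform}\label{sec:transfer}

Let $E=k^2$ with $k>0$, and let $\eta\ge0$. For solutions of $-\phi''+V\phi=(E+i\eta)\phi$, we write $\vec\phi=(\phi',k\phi)$ and define the transfer matrices by
\[
\vec\phi(x)=\T_\eta(x,y;E)\,\vec\phi(y).
\]
We abbreviate $\T=\T_0$. This matrix is real and has determinant one, so that $\norm{\T^{-1}}=\norm{\T}$. Let $\phi_z$ be the solution with spectral parameter $z$ such that $\phi_z(0)=0$ and $\phi_z'(0)=1$. Its Pr\"ufer radius at a real energy is $R_x(E)=\|\vec\phi_E(x)\|$. Since $V=0$ on $[0,1]$, we have $R_1=1$.

Let $\F_n$ be the $\sigma$-algebra generated by $\{\omega_j:j<n\}$. For integers $m\le n$, the matrix $\T(n,m;E)$ is $\F_n$-measurable and independent of $\F_m$. Unless they carry the index $\omega$, the constants $c,C$ are deterministic. They are uniform for energies in compact subsets of $\cO$ and for exponents in bounded sets. We put
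\begin{equation}
\gamma_E(s)=g(E)\,s(s+1).
\end{equation}

\begin{proposition}\label{prop:moments}
Let $I\subset\cO$ be a compact interval. Let $E,E'\in I$ and $s,s'\in\R$, let $v,v'\in\R^2$ be unit vectors, and let $1\le m\le n$ be integers. Then
\begin{equation}\label{eq:one}
\esp\left[\norm{\T(n,m;E)v}^{2s}\right]=\Big(\frac nm\Big)^{\gamma_E(s)}\exp\big(O(m^{-1/2})\big).
\end{equation}
If $m|E-E'|\ge1$, then
\begin{equation}\label{eq:two}
\esp\left[\norm{\T(n,m;E)v}^{2s}\norm{\T(n,m;E')v'}^{2s'}\right]
=\Big(\frac nm\Big)^{\gamma_E(s)+\gamma_{E'}(s')}\exp\Big(O\Big(\frac1{\sqrt m}+\frac1{m|E-E'|}\Big)\Big).
\end{equation}
\end{proposition}

The proof is in Appendix \ref{app:martingale}. It is important that the errors do not depend on $n$. By independence, the same formulas hold for the moments of $R_n/R_m$ conditioned on $\F_m$.

We also need a maximal estimate. Define
\[
\Theta_E(n,m)=\max_{x,y\in[m,n]}\norm{\T(x,y;E)} .
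\]

\begin{lemma}\label{lem:max}
For $s\ge0$ and integers $1\le m\le n$, we have $\esp\big[\Theta_E(n,m)^{2s}\big]\le C(n/m)^{\gamma_E(2s)}$.
\end{lemma}

\begin{proof}
Fix a unit vector $v$ and put $X_j=\norm{\T(j,m;E)v}^{2s}$. Since $\gamma_E(s)\ge0$, \eqref{eq:one} gives $X_j\le C\,\esp[X_n|\F_j]$ for $m\le j\le n$. By Doob's inequality,
\[
\esp\big[\max_jX_j^2\big]\le C\,\esp[X_n^2]\le C(n/m)^{\gamma_E(2s)} .
\]
We apply this to the two vectors of a basis. Transfer matrices over distances at most one are uniformly bounded, and $\Theta_E(n,m)\le\max_{x\in[m,n]}\norm{\T(x,m;E)}^2$. The lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fractional moments estimates}\label{sec:FM}

In this section, $M$ and $N$ range over the dyadic integers $1,2,4,\dots$. Let $\Lambda_1=[0,2)$ and $\Lambda_N=[N,2N)$ for $N\ge2$, and set
\[
\Pi_N=\sup_{t\in\R}\norm{\one_{\Lambda_N}\psi_t}^2 .
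\]
All the upper bounds in Theorems \ref{thm:quenched} and \ref{thm:annealed} come from the following estimate.

\begin{theorem}\label{thm:FM}
Assume $g_f>1$ and let $1/g_f<q<1$. Then
\[
\esp\left[\Pi_N^q\right]\le CN^{-(1-q)(g_fq-1)} .
\]
\end{theorem}

In Section \ref{sec:spectral}, we estimate the generalized eigenfunctions on average with respect to the spectral measure. The theorem is deduced in Section \ref{sec:packet}.

\subsection{From the spectral measure to transfer matrices}\label{sec:spectral}

We recall some facts from Weyl--Titchmarsh theory \cite[Chapter 9]{Te}. There is a measure $\varrho$, whose support is the spectrum of $H$, such that $\psi\mapsto\widehat\psi(E)=\int\psi\,\phi_E\,dx$ extends to a unitary map from $L^2(0,\infty)$ onto $L^2(\varrho)$ which diagonalizes $H$. Its atoms are the eigenvalues, and $\varrho(\{E\})=\norm{\phi_E}^{-2}$. The function
\[
\widehat\chi_0(z)=\frac{1-\cos\sqrt z}{z}
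\]
is deterministic and does not vanish on $\cO$. With $\cU=\{f\ne0\}$, we have
\begin{equation}\label{eq:expansion}
\psi_t(x)=\int_\cU\e^{-itE}f(E)\,\widehat\chi_0(E)\,\phi_E(x)\,d\varrho(E).
\end{equation}

For an integer $\ell\ge1$, let $H_\ell$ be the operator with potential $V\one_{[0,\ell]}$. On $(0,\infty)$, its measure is given by the classical formula (see \cite{Ca})
\begin{equation}\label{eq:carmona}
d\varrho_\ell(E)=\frac{\sqrt E\,dE}{\pi R_\ell(E)^2}.
\end{equation}
As $\ell\to\infty$, $H_\ell$ converges to $H$ in the strong resolvent sense. Hence $\widehat\chi_0^{\,2}\varrho_\ell\to\widehat\chi_0^{\,2}\varrho$ weakly, and $\varrho_\ell\to\varrho$ vaguely on $\cO$.

\begin{lemma}\label{lem:average}
Let $F(E,\omega)\ge0$ be continuous in $E$ and $\F_n$-measurable. Then
\[
\esp\int_\cU F\,d\varrho\le C\int_\cU\esp\left[F\,R_n^{-2}\right]dE,
\]
where $C$ depends neither on $n$ nor on $F$.
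\end{lemma}

\begin{proof}
Since $\cU$ is open, $\int_\cU F\,d\varrho\le\liminf_\ell\int_\cU F\,d\varrho_\ell$. Since $\gamma_E(-1)=0$, \eqref{eq:one} gives $\esp[R_\ell^{-2}|\F_n]\le CR_n^{-2}$ for all $\ell\ge n$. We conclude by \eqref{eq:carmona} and Fatou's lemma.
\end{proof}

Let $U_N(E)=\int_{\Lambda_N}\phi_E^2\,dx$. This quantity is $\F_{2N}$-measurable.

\begin{lemma}\label{lem:twoscale}
Let $M\le N$, and let $s_1,s_2\ge0$ satisfy $s:=s_1+s_2\le1$. Then
\[
\esp\int_\cU U_M^{s_1}U_N^{s_2}\,d\varrho\le C\,M^{s_1}N^{s_2}\,M^{-g_fs(1-s)}\Big(\frac NM\Big)^{-g_fs_2(1-s_2)} .
\]
\end{lemma}

\begin{proof}
With $\Theta=\Theta_E(2N,N)$, we have $U_N\le CNR_N^2\Theta^2$ and $\Theta^{-1}\le R_{2N}/R_N\le\Theta$. Lemma \ref{lem:max} then gives, for $a\ge0$ and $b\in\R$,
\begin{equation}\label{eq:block}
\esp\left[U_N^aR_{2N}^{2b}\,\middle|\,\F_N\right]\le CN^aR_N^{2(a+b)} .
\end{equation}
Let $M<N$. We condition successively on $\F_N$, $\F_{2M}$ and $\F_M$, and we use \eqref{eq:block} and \eqref{eq:one} in turn:
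\begin{align*}
\esp\left[U_M^{s_1}U_N^{s_2}R_{2N}^{-2}\right]
&\le CN^{s_2}\,\esp\left[U_M^{s_1}R_N^{2(s_2-1)}\right]\\
&\le CN^{s_2}(N/M)^{\gamma_E(s_2-1)}\,\esp\left[U_M^{s_1}R_{2M}^{2(s_2-1)}\right]\\
&\le CM^{s_1}N^{s_2}(N/M)^{\gamma_E(s_2-1)}M^{\gamma_E(s-1)} .
\end{align*}
For $M=N$, the same bound follows from a single use of \eqref{eq:block} and \eqref{eq:one}. For $a\in[0,1]$ and $E\in\cU$, we have $\gamma_E(a-1)\le-g_fa(1-a)$. It remains to apply Lemma \ref{lem:average} with $n=2N$.
\end{proof}

In particular, the choice $s_1=0$, $s_2=1-q$ gives
\begin{equation}\label{eq:S}
\esp[S_N]\le CN^{-(1-q)(g_fq-1)},\qquad\text{where}\quad S_N=\int_\cU U_N^{1-q}\,d\varrho .
\end{equation}

\begin{corollary}\label{cor:pp}
If $g_f>1$, then almost surely the restriction of $\varrho$ to $\cU$ is purely atomic.
\end{corollary}

\begin{proof}
Take $q\in(1/g_f,1)$. By \eqref{eq:S}, $\sum_NS_N<\infty$ almost surely. For $\varrho$-almost every $E\in\cU$, we then have $\sum_NU_N(E)^{1-q}<\infty$, and so $\phi_E\in L^2$. Thus $\varrho|_\cU$ is carried by the countable set of eigenvalues.
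\end{proof}

\subsection{Estimates on the wave packet}\label{sec:packet}

\begin{proof}[Proof of Theorem \ref{thm:FM}]
Assume first that $q\ge\frac12$. Let $h>0$, and split the integral \eqref{eq:expansion} according to whether $U_N(E)>h$ or not. We estimate the first part by unitarity and the second by Minkowski's inequality. Uniformly in $t$,
\[
\norm{\one_{\Lambda_N}\psi_t}
\le C\varrho\big(\cU\cap\{U_N>h\}\big)^{1/2}+C\int_{\cU\cap\{U_N\le h\}}U_N^{1/2}\,d\varrho
\le C\big(h^{q-1}S_N\big)^{1/2}+Ch^{q-\frac12}S_N .
\]
The choice $h=S_N^{-1/q}$ gives $\Pi_N\le CS_N^{1/q}$, and the theorem follows from \eqref{eq:S}.

Assume now that $q<\frac12$. By Corollary \ref{cor:pp}, \eqref{eq:expansion} is a sum over the eigenvalues in $\cU$, with weights $w_E=\norm{\phi_E}^{-2}$. Hence $\Pi_N^{1/2}\le C\sum_Ew_EU_N(E)^{1/2}$. The powers $2q$ and $1-2q$ are subadditive, and $w_E^{-1}=\sum_MU_M(E)$. Therefore
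\[
\Pi_N^q\le C\sum_Ew_E^{2q}\,U_N(E)^q
=C\int_\cU w_E^{2q-1}U_N^q\,d\varrho
\le C\sum_M\int_\cU U_M^{1-2q}U_N^q\,d\varrho .
\]
We estimate each term by Lemma \ref{lem:twoscale}, exchanging the roles of $M$ and $N$ when $M>N$. This gives
\[
\esp\int_\cU U_M^{1-2q}U_N^q\,d\varrho\le CN^{-(1-q)(g_fq-1)}\times
\begin{cases}
(M/N)^{1-2q}&\text{if } M\le N,\\
(M/N)^{(1-2q)(1-2g_fq)}&\text{if } M>N .
\end{cases}
\]
Since $q<\frac12$ and $g_fq>1$, the sum of the last factor over dyadic $M$ is bounded uniformly in $N$.
\end{proof}

\begin{remark}
Consider the correlator $Q(x,y)=\sup\norm{\chi_xF(H)\chi_y}$, where $x,y\ge1$ are integers and the supremum runs over Borel functions $|F|\le1$ vanishing outside $\cU$. We have $Q(x,y)\le C_y\int_\cU R_x\,d\varrho$. By Lemma \ref{lem:average} and \eqref{eq:one}, $\esp[Q(x,y)]\le C_yx^{-g_f/4}$. As $Q\le1$, it follows that $\sum_x\esp[Q(x,y)^2]<\infty$ when $g_f>4$. This summability is the definition of dynamical localization in \cite{BMT}. On the half-line, it therefore persists at the critical decay in part of the spectrum.
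\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Atypical energies}\label{sec:atypical}

We write $G(z)=(H-z)^{-1}$, and $|\cdot|$ denotes the Lebesgue measure. The lower bounds in all three main theorems come from the next result, for different values of $q$.

\begin{theorem}\label{thm:atypical}
Let $E_0$ satisfy $f(E_0)\ne0$, and put $g_0=g(E_0)$. Let $q>0$ satisfy $g_0(2q-1)<1$, and let $0<\nu<1$. For every sufficiently large $T$, there are a deterministic number $N\in[T^{1-\nu},T]$ and a random set $\cG_T\subset\R$ with the following properties.
\begin{enumerate}
\item For all $E\in\cG_T$,
\[
\norm{\one_{[N/2,N]}\,G(E+i/T)\,\psi_0}^2\ge T^{1-g_0(1-2q)-\nu}.
\]
\item $\esp\big[|\cG_T|\big]\ge T^{-g_0q^2-\nu}$.
\item If $g_0q^2<1$, then almost surely $|\cG_T|\ge T^{-g_0q^2-\nu}$ for all large $T$.
\end{enumerate}
\end{theorem}

Note that $g_0q^2<1$ implies $g_0(2q-1)<1$. The set $\cG_T$ will consist of energies at which $R_x^2$ follows the atypical power law $x^{g_0(1-2q)}$. We measure this set in Section \ref{sec:counting}. In Section \ref{sec:green}, we show that the power law survives at the complex energy $E+i/T$, and we prove the theorem.

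\subsection{Large deviations of the Pr\"ufer radius}\label{sec:counting}

We fix the parameters in the following order. First, $A\ge1$ is an integer, depending only on $q$ and $g_0$, such that
\begin{equation}\label{eq:A}
\max\big\{\gamma_E(2q+2)-\gamma_E(-q),\ \gamma_E(2)\big\}\le2A-1\quad\text{whenever } g(E)\le g_0+1 .
\end{equation}
Next, $\epsilon\in(0,1)$ is small, and $I\subset\cO$ is a compact interval centred at $E_0$ on which $|g-g_0|\le\epsilon$ and $|f|\ge|f(E_0)|/2$. We put
\[
\beta(E)=\gamma_E'(-q)=g(E)(1-2q).
\]
For $\epsilon$ small enough, we have on $I$
\begin{equation}\label{eq:eps}
\beta-\epsilon\ge-1,\qquad\text{and also}\quad gq^2+q\epsilon\le1-\epsilon\quad\text{if } g_0q^2<1 .
\end{equation}
Finally, $J\ge2$ is a large integer. In the rest of the section, $c$ and $C$ may depend on all these parameters.

Let $L$ be a large power of $2$. Set $n_0=0$, $n_i=L^i$ for $1\le i\le J$, and $N=L^J$. For $0\le i<J$, define
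\[
Y_i(E)=\frac{R_{n_{i+1}}(E)^2}{R_{n_i}(E)^2},\qquad\Theta_i(E)=\Theta_E(n_{i+1},n_i).
\]
We have $\Theta_0(E)=\Theta_E(L,1)$, because the transfer matrices inside $[0,1]$ are rotations. Let $\cG$ be the set of $E\in I$ such that
\begin{align}
\Theta_i(E)&\le L^A&&\text{for } 0\le i<J,\label{eq:G1}\\
L^{\beta(E)-\epsilon}\le Y_i(E)&\le L^{\beta(E)+\epsilon}&&\text{for } 1\le i<J.\label{eq:G2}
\end{align}
We weight this set as follows:
\[
W_i(E)=Y_i(E)^{-q}L^{-\gamma_E(-q)},\qquad W(E)=\prod_{i=1}^{J-1}W_i(E),\qquad Z=\int_\cG W(E)\,dE .
\]
Since $-q\beta(E)-\gamma_E(-q)=g(E)q^2$, condition \eqref{eq:G2} implies
\begin{equation}\label{eq:Wmax}
W_i(E)\le L^{g(E)q^2+q\epsilon}\quad\text{for } E\in\cG,\ 1\le i<J .
\end{equation}

\begin{lemma}\label{lem:second}
We have $\esp[Z]=|I|+O(L^{-c})$. If $g_0q^2<1$, then $\operatorname{Var}(Z)\le CL^{-c}$.
\end{lemma}

\begin{proof}
We begin with the first moment. By \eqref{eq:one}, $\esp[W(E)]=1+O(L^{-1/2})$ and $\esp[W_i|\F_{n_i}]\le C$. We must show that
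\begin{equation}\label{eq:bad}
\esp\left[W(E)\one_{E\notin\cG}\right]\le CL^{-c}.
\end{equation}
By a union bound and successive conditioning, it is enough to consider the failure of one condition in one block.

Let $1\le i<J$. We have $Y_i^{-q}\le\Theta_i^{2q}$, so Lemma \ref{lem:max} and \eqref{eq:A} give
\[
\esp\left[W_i\one_{\Theta_i>L^A}\,\middle|\,\F_{n_i}\right]\le L^{-\gamma_E(-q)-2A}\,\esp\big[\Theta_i^{2q+2}\big]\le CL^{-1}.
\]
In the same way, $\p[\Theta_0>L^A]\le CL^{-1}$. Next, $\gamma_E(s-q)=\gamma_E(-q)+\beta s+gs^2$, and so
\[
\esp\left[W_i\,(Y_iL^{-\beta})^s\,\middle|\,\F_{n_i}\right]\le CL^{gs^2}.
\]
Take $s=\pm\epsilon/(2g_0+2)$. If \eqref{eq:G2} fails, then $(Y_iL^{-\beta})^s\ge L^{\epsilon|s|}$ for one of the two signs. The failure of \eqref{eq:G2} thus contributes at most $CL^{gs^2-\epsilon|s|}\le CL^{-\epsilon|s|/2}$. This proves \eqref{eq:bad}.

We turn to the second moment. For the pairs with $|E-E'|\ge L^{-1/2}$, formula \eqref{eq:two} with $m=L$ and $n=N$ gives
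\[
\esp[W(E)W(E')]=1+O(L^{-1/2}).
\]
These pairs contribute at most $|I|^2+O(L^{-1/2})$ to $\esp[Z^2]$.

For the other pairs, let $i$ be the smallest index in $\{1,\dots,J-1\}$ with $n_i|E-E'|\ge1$, and let $i=J$ if there is none. By \eqref{eq:two},
\[
\esp\Big[\prod_{l\ge i}W_l(E)W_l(E')\,\Big|\,\F_{n_i}\Big]\le C .
\]
For $l<i$, we bound $W_l(E')$ on $\{E'\in\cG\}$ by $L^{1-\epsilon}$, using \eqref{eq:Wmax} and \eqref{eq:eps}. The remaining product $\prod_{l<i}W_l(E)$ has bounded expectation. Hence
\[
\esp\left[W(E)W(E')\one_{E'\in\cG}\right]\le CL^{(i-1)(1-\epsilon)} .
\]
The pairs under consideration have measure $O(L^{-1/2})$ for $i=1$, and $O(L^{-(i-1)})$ for $i\ge2$. Their total contribution is $O(L^{-1/2}+L^{-\epsilon})$. Thus $\esp[Z^2]\le|I|^2+O(L^{-c})$, which completes the proof.
\end{proof}

\subsection{From transfer matrices to the Green's function}\label{sec:green}

The next lemma is deterministic. It is here that the condition $g_0(2q-1)<1$ is used.

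\begin{lemma}\label{lem:stable}
Let $L$ be large, let $E\in\cG$, and let $z=E+i\eta$ with $0<\eta\le L^{-J-8A}$. Then
\[
\|\vec\phi_z(x)\|\le6L^{2A}R_N(E)\quad\text{for } x\in[N/2,N].
\]
\end{lemma}

\begin{proof}
The first order systems defining $\T_\eta$ and $\T$ differ by a constant matrix of norm $\eta/k$. By \eqref{eq:G1}, Duhamel's formula and Gronwall's inequality, for $x\in[n_i,n_{i+1}]$,
\begin{equation}\label{eq:duhamel}
\begin{gathered}
\norm{\T_\eta(x,n_i;E)}\le2L^A,\\
\norm{\T_\eta(x,n_i;E)-\T(x,n_i;E)}\le C\eta L^{i+1+2A}\le CL^{i+1-J-6A}.
\end{gathered}
\end{equation}
Let $e_i=\vec\phi_E(n_i)/R_{n_i}$, and let $e_i^\perp$ be its rotation by $\pi/2$. From the basis $(e_i,e_i^\perp)$ to the basis $(e_{i+1},e_{i+1}^\perp)$, the matrix $\T(n_{i+1},n_i;E)$ is triangular:
\[
\begin{pmatrix}Y_i^{1/2}&\kappa_i\\0&Y_i^{-1/2}\end{pmatrix},\qquad|\kappa_i|\le L^A,\quad Y_i^{-1/2}\le L^A .
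\]
Write $\vec\phi_z(n_i)=R_{n_i}(\xi_ie_i+\zeta_ie_i^\perp)$, so that $\xi_0=1$ and $\zeta_0=0$. By \eqref{eq:duhamel}, there is a constant $C_1$ such that, with $\delta_i=C_1L^{i-J-5A}$,
\begin{align*}
|\xi_{i+1}-\xi_i|&\le L^{2A}|\zeta_i|+\delta_{i+1}(|\xi_i|+|\zeta_i|),\\
|\zeta_{i+1}|&\le Y_i^{-1}|\zeta_i|+\delta_{i+1}(|\xi_i|+|\zeta_i|).
\end{align*}
By \eqref{eq:G2} and \eqref{eq:eps}, $Y_i^{-1}\le L$ for $i\ge1$.

We claim that $|\xi_i|\le2$ and $|\zeta_i|\le3i\delta_i\le1$ for $0\le i\le J$. Suppose that this holds up to the index $i$. The second inequality gives $|\zeta_{i+1}|\le3iL\delta_i+3\delta_{i+1}=3(i+1)\delta_{i+1}$. The first one shows that every increment of $\xi$ so far is $O(L^{-3A})$, so $|\xi_{i+1}|\le2$ for $L$ large. This proves the claim.

In particular, $\|\vec\phi_z(n_{J-1})\|\le3R_{n_{J-1}}\le3L^AR_N$. Since $[N/2,N]\subset[n_{J-1},n_J]$, the first bound in \eqref{eq:duhamel} finishes the proof.
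\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atypical}]
Given $T$, let $L$ be the power of $2$ such that $L^{J+8A}\le T<(2L)^{J+8A}$. We take $N=L^J$ and $\cG_T=\cG$.

Let $E\in\cG$, $z=E+i/T$ and $y=G(z)\chi_0$. The Wronskian $\phi_z'y-\phi_zy'$ vanishes at the origin and has derivative $\phi_z\chi_0$. For $x\ge1$, it is therefore equal to $\widehat\chi_0(z)$, which is bounded away from zero when $T$ is large. By Lemma \ref{lem:stable},
\[
|y(x)|^2+|y'(x)|^2\ge cL^{-4A}R_N^{-2}\quad\text{for } x\in[N/2,N].
\]
Conditions \eqref{eq:G1} and \eqref{eq:G2} give $R_N^2\le L^{2A+(J-1)(\beta(E)+\epsilon)}$. Using Lemma \ref{lem:local} on unit intervals, we obtain
\begin{equation}\label{eq:greenlower}
\norm{\one_{[N/2,N]}G(z)\chi_0}^2\ge cL^{J-6A-(J-1)(\beta(E)+\epsilon)} .
\end{equation}
The right-hand side is bounded below by a fixed power of $N$, and $|f(E)|\ge|f(E_0)|/2$. By Lemma \ref{lem:cutoff} with $D$ large, \eqref{eq:greenlower} remains true, with a smaller $c$, when $\chi_0$ is replaced by $\psi_0=f(H)\chi_0$.

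On the other hand, \eqref{eq:Wmax} gives
\begin{equation}\label{eq:measure}
|\cG|\ge Z\,L^{-(J-1)((g_0+\epsilon)q^2+q\epsilon)} .
\end{equation}
By Lemma \ref{lem:second}, $\esp[Z]\ge|I|/2$ for $L$ large. If $g_0q^2<1$, Chebyshev's inequality gives $\p[Z<|I|/2]\le CL^{-c}$, which is summable over the powers of $2$. In this case, almost surely $Z\ge|I|/2$ for all large $L$.

Finally, $T$ is comparable to $L^{J+8A}$, and $A$ does not depend on $\epsilon$ or $J$. As powers of $T$, the number $N$ and the powers of $L$ in \eqref{eq:greenlower} and \eqref{eq:measure} have exponents
\[
1,\qquad1-g_0(1-2q),\qquad-g_0q^2,
\]
up to errors $O(\epsilon+1/J)$ whose implied constants depend only on $q$ and $g_0$. We choose $\epsilon$ and $J$ so that these errors are less than $\nu/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{thm:quenched}, \ref{thm:annealed} and \ref{thm:multifractal}}\label{sec:proofs}

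\begin{proof}[Proof of Theorems \ref{thm:quenched} and \ref{thm:annealed}]
\emph{Upper bounds.} We claim that, for every $\nu>0$ and all dyadic $N$,
\begin{equation}\label{eq:tails}
\Pi_N\le C_\omega N^{-\sigma+\nu}\quad\text{almost surely},\qquad\esp[\Pi_N]\le CN^{-\bar\sigma}.
\end{equation}
If $g_f\le1$, this is clear because $\Pi_N\le\norm{f}_\infty^2$. Let $g_f>1$. For $q=g_f^{-1/2}$, we have $(1-q)(g_fq-1)=q\sigma$. Theorem \ref{thm:FM} then gives $\p[\Pi_N>N^{-\sigma+\nu}]\le CN^{-q\nu}$, and the first bound follows from the Borel--Cantelli lemma. For $q=(g_f+1)/(2g_f)$, we have $(1-q)(g_fq-1)=\bar\sigma$. Since $\Pi_N\le C\,\Pi_N^q$, Theorem \ref{thm:FM} gives the second bound.

When $g_f>1$, summing \eqref{eq:tails} over $N>x/2$ proves the upper bounds on $\mathcal P_\omega(x)$ and on its expectation. When $g_f\le1$, these bounds are trivial. Moreover,
\[
\sup_t\norm{|X|^{p/2}\psi_t}^2\le\sum_N(2N)^p\,\Pi_N .
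\]
This is almost surely finite for $p<\sigma$, and has finite expectation for $p<\bar\sigma$.

For general $p$, Lemma \ref{lem:speed} applied to $F(E)=\e^{-itE}f(E)$ gives
\[
\norm{\one_{[N,\infty)}\psi_t}\le C_DN^{-D}(1+|t|)^{D+1}\quad\text{for } N\ge2 .
\]
Taking $D$ large, we see that the scales $N>(1+|t|)^{1+\nu}$ contribute at most a constant to the moment. Hence
\[
\norm{|X|^{p/2}\psi_t}^2\le C+\sum_{N\le(1+|t|)^{1+\nu}}(2N)^p\,\Pi_N .
\]
As $\nu$ is arbitrary, \eqref{eq:tails} yields Theorem \ref{thm:quenched}(3) and the upper bounds on $\mathbb M_\omega$ and $\esp[\mathbb M_\omega]$.

\smallskip
\emph{Lower bounds.} Choose $E_0$ with $f(E_0)\ne0$ and with $g_0=g(E_0)$ as close to $g_f$ as we wish. By Plancherel's formula and Theorem \ref{thm:atypical}(1),
\begin{equation}\label{eq:front}
\begin{split}
\frac2T\int_0^\infty\e^{-2t/T}\norm{\one_{[N/2,N]}\psi_t}^2dt
&=\frac1{\pi T}\int_\R\norm{\one_{[N/2,N]}G(E+i/T)\psi_0}^2dE\\
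&\ge\frac1\pi\,|\cG_T|\,T^{-g_0(1-2q)-\nu}.
\end{split}
\end{equation}
We have $g_0(1-2q)+g_0q^2=g_0(1-q)^2$. The right-hand side is thus at least $\pi^{-1}T^{-g_0(1-q)^2-2\nu}$. This holds in expectation if $g_0(2q-1)<1$, and almost surely for large $T$ if $g_0q^2<1$.

If $g_0<1$, we take $q=1$. If $g_0\ge1$, we let $q$ increase to $g_0^{-1/2}$ in the almost sure bound, and to $(g_0+1)/(2g_0)$ in the bound in expectation. Then $g_0(1-q)^2$ tends to $(\sqrt{g_0}-1)^2$ and to $(g_0-1)^2/(4g_0)$, respectively. Only countably many choices of the parameters are needed.

We conclude that, for every $\nu\in(0,1)$ and all large $T$, there is $N\ge T^{1-\nu}$ for which the left-hand side of \eqref{eq:front} is at least $T^{-\sigma-\nu}$ almost surely. Similarly, there is $N\ge T^{1-\nu}$ for which its expectation is at least $T^{-\bar\sigma-\nu}$. This left-hand side is bounded above by $\mathcal P_\omega(T^{1-\nu}/2)$ and by $(T^{1-\nu}/2)^{-p}\,\mathbb M_\omega(p,f,T)$. This proves the lower bounds on the escape probability. It also shows that the lower growth exponents of $\mathbb M_\omega$ and $\esp[\mathbb M_\omega]$ are at least $p-\sigma$ and $p-\bar\sigma$.

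It remains to see that these exponents are non-negative. Since $V$ tends to zero at infinity, $[0,\infty)\subset\supp\varrho$, and so $\psi_0\ne0$ for every $\omega$. The energy cutoff and the Sobolev inequality give $\norm{\psi_t}_\infty\le C\norm{\psi_0}$. Hence at least half of the mass of $\psi_t$ lies outside a fixed interval $[0,\delta]$, and $\mathbb M_\omega(p,f,T)\ge\frac12\delta^p\norm{\psi_0}^2$ for all $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multifractal}]
\emph{Upper bound on $\mathcal Z$.} Let $q=r$ if $r^2g^f\le1$, and $q=(g^f)^{-1/2}$ otherwise. In both cases, $1<q\le r$. Let $\nu>0$ and $\ell=\lceil T^{1+\nu}\rceil$. Fix a smooth function $\vartheta$ with $\one_{[0,1]}\le\vartheta\le\one_{[-1,2]}$. We apply Lemma \ref{lem:speed} to $F(E)=\vartheta(TE-j)|f(E)|^2$ and use \eqref{eq:carmona}. For every $D$,
\[
\mu_f(\Delta_j)\le\langle\chi_0,F(H)\chi_0\rangle
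\le C\int_{\cU\cap(\Delta_{j-1}\cup\Delta_j\cup\Delta_{j+1})}R_\ell^{-2}\,dE+C_DT^{-\nu D}.
\]
Only $O(T)$ of the intervals $\Delta_j$ meet $\cU$. For $D$ large, H\"older's inequality and \eqref{eq:one} give
\[
\esp[\mathcal Z(q,T)]\le CT^{1-q}\int_\cU\esp\big[R_\ell^{-2q}\big]\,dE+CT^{1-q\nu D}
\le CT^{1-q+(1+\nu)g^fq(q-1)} .
\]
We apply the Borel--Cantelli lemma along dyadic $T$. The value of $\mathcal Z(q,T)$ changes by a bounded factor when $T$ does. As $\nu$ is arbitrary, almost surely
\[
\mathcal Z(q,T)\le T^{-(q-1)(1-qg^f)+o(1)} .
\]
The inequality $\mathcal Z(r,T)\le\mathcal Z(q,T)^{r/q}$ now gives the upper bound in both cases.

\smallskip
\emph{Lower bound on $\mathcal Z$.} Let
\[
m_T(E)=\im\langle\psi_0,G(E+i/T)\psi_0\rangle=T^{-1}\norm{G(E+i/T)\psi_0}^2 .
\]
For $E\in\Delta_j$, we have $m_T(E)\le CT\sum_l\mu_f(\Delta_l)(1+|l-j|^2)^{-1}$. By Young's inequality,
\[
\int_\R m_T(E)^r\,dE\le CT^{r-1}\mathcal Z(r,T).
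\]
Choose $E_0$ with $f(E_0)\ne0$ and $g_0$ close to $g^f$, and let $q>0$ satisfy $g_0q^2<1$. By Theorem \ref{thm:atypical}, $m_T\ge T^{-g_0(1-2q)-\nu}$ on $\cG_T$. Hence, almost surely for large $T$,
\[
\mathcal Z(r,T)\ge c\,T^{1-r-g_0q^2-rg_0(1-2q)-(r+1)\nu}.
\]
If $g_0r^2<1$, we take $q=r$, and the exponent is $-(r-1)(1-rg_0)-(r+1)\nu$. Otherwise, we let $q$ increase to $g_0^{-1/2}$, and the exponent tends to $-r(1-\sqrt{g_0})^2-(r+1)\nu$. We conclude by letting $\nu\to0$ and $g_0\to g^f$.

Finally, the return probability is equal to
\[
\iint\frac{d\mu_f(E)\,d\mu_f(E')}{1+T^2(E-E')^2/4},
\]
which lies between $c\,\mathcal Z(2,T)$ and $C\,\mathcal Z(2,T)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{General estimates}\label{app:general}

The following three lemmas are standard, and their constants do not depend on $\omega$. Fix a deterministic number $c_0\ge1+\sup|V|$. For a function $F$ on $\R$, put $\widetilde F(\kappa)=F(\kappa^2-c_0)$.

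\begin{lemma}\label{lem:speed}
Let $D\ge1$ and $\ell\ge2$ be integers. Let $F$ be smooth, and assume that $\widetilde F$ and its derivatives up to order $D+1$ are integrable. Then
\[
\norm{\one_{[\ell,\infty)}F(H)\chi_0}+\norm{F(H)\chi_0-F(H_\ell)\chi_0}\le C_D\,\ell^{-D}\big\|\widetilde F^{(D+1)}\big\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We follow \cite{CGT}. Since $\widetilde F$ is even, Fourier inversion gives
\[
F(H)=\int_\R h(s)\cos\big(s\sqrt{H+c_0}\big)\,ds,\qquad|h(s)|\le|s|^{-D-1}\big\|\widetilde F^{(D+1)}\big\|_{L^1},
\]
and the same formula holds for $H_\ell$. The wave equation propagates at speed one. For $|s|\le\ell-1$, the function $\cos(s\sqrt{H+c_0})\chi_0$ is therefore supported in $[0,\ell]$, and it does not change when $H$ is replaced by $H_\ell$. Only the range $|s|>\ell-1$ contributes to the two norms.
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $D\ge1$ and $\ell\ge2$ be integers, and let $z=E+i\eta$ with $E\in\supp f$ and $0<\eta\le1$. There is a number $f_D(z)=f(E)+O(\eta)$ such that
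\[
\norm{\one_{[\ell,\infty)}\big(G(z)f(H)\chi_0-f_D(z)G(z)\chi_0\big)}\le C_D\,\ell^{-D}.
\]
\end{lemma}

\begin{proof}
Let $f_D$ be the Taylor polynomial of $f$ of degree $D+1$ at $E$. Then $G(z)f(H)-f_D(z)G(z)=F(H)$, where
\[
F(\xi)=\frac{f(\xi)-f_D(z)}{\xi-z}=\frac{f(\xi)-f_D(\xi)}{\xi-z}+\frac{f_D(\xi)-f_D(z)}{\xi-z}.
\]
The last term is a polynomial in $\xi$ with bounded coefficients. The function $f-f_D$ vanishes to order $D+2$ at $E$, and $|\xi-z|\ge|\xi-E|$. Hence the derivatives of $F$ up to order $D+1$ are bounded on bounded sets, uniformly in $z$. For large $\xi$, we have $F(\xi)=-f_D(z)/(\xi-z)$. Thus $\|\widetilde F^{(D+1)}\|_{L^1}\le C_D$, and Lemma \ref{lem:speed} applies.
\end{proof}

\begin{lemma}\label{lem:local}
If $|y''|\le C_0|y|$ on an interval of length one, then on this interval
\[
\sup\big(|y|^2+|y'|^2\big)\le C\int|y|^2,
\]
where $C$ depends only on $C_0$.
\end{lemma}

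\begin{proof}
On a unit interval, $\norm{y}_{C^1}\le C(\norm{y}_{L^2}+\norm{y''}_{L^2})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The martingale computation}\label{app:martingale}

We prove Proposition \ref{prop:moments}. Let $E=k^2$, and let $\phi$ be the real solution with $\vec\phi(m)=v$. We write
\[
\phi'(j)+ik\phi(j)=\rho_j\e^{i\theta_j},\qquad\text{so that}\quad\rho_j=\norm{\T(j,m;E)v}.
\]
Primed letters $k',\rho_j',\theta_j'$ refer to the energy $E'$ and the vector $v'$.

\smallskip
\emph{One step.} Put $\varepsilon=\lambda\omega_jj^{-1/2}$. On $[0,1]$, the function $w(y)=\e^{-iky}(\phi'+ik\phi)(j+y)$ solves
\[
\frac{dw}{dy}=\frac{\varepsilon u(y)}{2ik}\big(w-\e^{-2iky}\,\overline w\big).
\]
Hence $w(1)=a\,w(0)+b\,\overline{w(0)}$, where $a$ and $b$ are smooth functions of $(\varepsilon,k)$. They satisfy
\[
|a|^2-|b|^2=1,\qquad a=1+O(\varepsilon),\qquad b=\varepsilon b_1+O(\varepsilon^2),\qquad
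b_1=-\frac1{2ik}\int_0^1u(y)\e^{-2iky}\,dy .
\]
Note that $\lambda^2|b_1|^2=g(E)$. We obtain
\begin{gather}
\frac{\rho_{j+1}^2}{\rho_j^2}=1+2|b|^2+X,\qquad X=2\re\big(\overline ab\,\e^{-2i\theta_j}\big),\label{eq:radius}\\
\theta_{j+1}=\theta_j+k+\varepsilon\,d(\theta_j)+O(\varepsilon^2),\label{eq:phase}
\end{gather}
with a bounded deterministic function $d$. The ratio in \eqref{eq:radius} is bounded above and away from zero, so Taylor's formula gives
\begin{gather*}
\Big(\frac{\rho_{j+1}}{\rho_j}\Big)^{2s}=1+sX+2s|b|^2+\frac{s(s-1)}2X^2+O(|\varepsilon|^3),\\
X^2=2\varepsilon^2\big(|b_1|^2+\re(b_1^2\e^{-4i\theta_j})\big)+O(|\varepsilon|^3).
\end{gather*}
The second order term which does not oscillate in $\theta_j$ is $s(s+1)|b_1|^2\varepsilon^2$.

Let $F_j=(\rho_{j+1}/\rho_j)^{2s}(\rho_{j+1}'/\rho_j')^{2s'}$ and $\Gamma=\gamma_E(s)+\gamma_{E'}(s')$. The variable $\omega_j$ is centred, has variance one, and is independent of $\F_j$. Therefore
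\begin{equation}\label{eq:onestep}
F_j=1+O(j^{-1/2}),\qquad\esp[F_j|\F_j]=1+\frac{\Gamma+P(\theta_j,\theta_j')}j+O(j^{-3/2}).
\end{equation}
Here $P$ is a real trigonometric polynomial which does not depend on $j$, has bounded coefficients, and has no constant term. Its frequencies belong to
\[
\{(\pm2,0),\ (\pm4,0),\ (0,\pm2),\ (0,\pm4),\ (\pm2,\pm2)\}.
\]

\smallskip
\emph{Removing the oscillating term.} The numbers $k$ and $k'$ lie in a compact subinterval of one component of $(0,\infty)\setminus\frac\pi2\Z$. For each of these frequencies $(l,l')$, the divisor $|1-\e^{i(lk+l'k')}|$ is thus bounded below by a constant, except for $(l,l')=\pm(2,-2)$. In that case, it is at least $c|E-E'|$. Put $\delta=\min\{1,|E-E'|\}$ for the proof of \eqref{eq:two}. For the proof of \eqref{eq:one}, take $s'=0$ and $\delta=1$, since the mixed frequencies are then absent. In both cases, $m\delta\ge1$, and there is a real trigonometric polynomial $Q$ with
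\[
Q(\theta+k,\theta'+k')-Q(\theta,\theta')=-P(\theta,\theta'),\qquad\norm{Q}_{C^2}\le C/\delta .
\]
Set $h_j=\exp\big(Q(\theta_j,\theta_j')/j\big)$. By \eqref{eq:phase}, for $j\ge m$,
\[
\log\frac{h_{j+1}}{h_j}=-\frac{P(\theta_j,\theta_j')}j+\omega_jD_j+O\Big(\frac1{\delta j^2}\Big),
\]
where $D_j$ is $\F_j$-measurable and $|D_j|\le C\delta^{-1}j^{-3/2}\le Cj^{-1/2}$. Since $\omega_j$ is centred,
\[
\esp\big[F_j\e^{\omega_jD_j}\big|\F_j\big]=\esp[F_j|\F_j]+O\big(j^{-1/2}|D_j|+D_j^2\big)=\esp[F_j|\F_j]+O\Big(\frac1{\delta j^2}\Big).
\]
The variable $F_jh_{j+1}/h_j$ is bounded above and away from zero. Together with \eqref{eq:onestep}, this gives
\[
\esp\Big[F_j\frac{h_{j+1}}{h_j}\,\Big|\,\F_j\Big]=\exp\Big(\frac\Gamma j+O\Big(\frac1{j^{3/2}}+\frac1{\delta j^2}\Big)\Big),
\]
with a deterministic bound on the error. We iterate from $j=n-1$ down to $j=m$. Since
\[
\sum_{j=m}^{n-1}\frac1j=\log\frac nm+O\Big(\frac1m\Big),\qquad|\log h_m|+|\log h_n|\le\frac C{\delta m},
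\]
we obtain \eqref{eq:one} and \eqref{eq:two}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
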